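\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A sharp gap for the proportion of derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a coset of a proper subgroup of $S_n$. If $n\ge 7$, then the proportions of derangements in $C$ and in $S_n$ differ by at least $(n-1)/n!$. The bound and the range of $n$ are both best possible. For large $n$, we describe all cosets that come near the bound, and we prove a much larger gap for transitive groups not containing $A_n$. These results sharpen a criterion of Poonen and Slavov for full monodromy.
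\end{abstract}

\maketitle

\section{Introduction}

\subsection{Derangements in cosets}

For a nonempty set $C\subseteq S_n$, let $\delta(C)$ be the proportion of its elements that are derangements, that is, that fix no point. Put
\[
 \delta_n=\delta(S_n)=\frac{D_n}{n!}=\sum_{i=0}^n\frac{(-1)^i}{i!}.
\]
Poonen and Slavov \cite[Theorem~1.1]{PS} proved that $\delta(C)\ne\delta_n$ for every coset $C$ of a proper subgroup of $S_n$. Equivalently, $|\delta(C)-\delta_n|\ge 1/n!$. We are not aware of a later improvement; see \cite{Harper} for a recent survey of derangements. Our main result gives the exact size of the gap.

\begin{theorem}\label{T:main}
Let $n\ge 7$, and let $C$ be a coset of a proper subgroup $G$ of $S_n$. Then
\begin{equation}\label{E:main}
 |\delta(C)-\delta_n|\ge\frac{n-1}{n!}.
\end{equation}
\end{theorem}

The argument of \cite{PS} uses primes that do not divide $D_n$, and these primes may well divide the integers near $D_n$. We work instead with the denominator of $(n-2)!\,\delta(C)$. If \eqref{E:main} fails, then this denominator exceeds $n/2$, which restricts the action of $G$ on every one of its orbits.

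\begin{remark}
Equality holds in \eqref{E:main} for both cosets of $A_n$, by the classical formulas
\begin{equation}\label{E:An}
 \delta(A_n)=\delta_n-(-1)^n\frac{n-1}{n!},\qquad
 \delta(S_n-A_n)=\delta_n+(-1)^n\frac{n-1}{n!}=\delta_{n-2}.
\end{equation}
The theorem is false for $n=6$. Indeed, $G=\PSL_2(\F_5)$ contains $20$ of the $130$ derangements in $A_6$. The other five cosets of $G$ in $A_6$ are permuted cyclically under conjugation by an element of $G$ of order $5$. Each therefore has $\delta(C)=22/60=\delta_6-1/6!$.
\end{remark}

For large $n$, a second method describes the cosets in a far wider window. Write
\[
 V_m=\{\delta(S_m),\ \delta(A_m),\ \delta(S_m-A_m)\}.
\]

\begin{theorem}\label{T:structure}
There is an absolute constant $\gamma>0$ such that the following holds for all sufficiently large $n$. Let $C$ be a coset of $G\le S_n$ with
\[
 |\delta(C)-1/e|\le \exp(n^\gamma)/n!.
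\]
Then there is a set $\Delta$ of size $m>n-n^\gamma$ such that $G$ contains $\Alt(\Delta)$, and every element of $C$ preserves $\Delta$ and fixes no point outside $\Delta$. In particular, $\delta(C)\in V_m$.
\end{theorem}

\begin{corollary}\label{C:equality}
For sufficiently large $n$, the only cosets with $|\delta(C)-\delta_n|\le \frac{1}{2(n-2)!}$ are $S_n$, $A_n$, $S_n-A_n$, and the sets of all permutations that interchange two given points. All of these except $S_n$ give equality in \eqref{E:main}.
\end{corollary}

\begin{remark}
Hence, for large $n$, every coset $C\ne A_n$ satisfies $|\delta(C)-\delta(A_n)|\ge (n-1)/n!$. This is the sharp form of \cite[Theorem~5.1]{PS} for such $n$. We have not determined the least $n$ from which our list of equality cases is complete. It is incomplete for $n=8$: the coset $(4\,5)(A_4\wr S_2)$ has proportion $(5^2+9^2)/288=\delta_6$.
\end{remark}

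The gap is much larger for transitive groups.

\begin{theorem}\label{T:transitive}
Let $n$ be sufficiently large. Let $G\le S_n$ be a transitive group not containing $A_n$, and let $C=\sigma G$, where $\sigma$ normalizes $G$. Then either
\[
 |\delta(C)-1/e|\ge(\log n)^{-10n},
\]
or $C\ne G$ and $\delta(C)\in V_k$ for some divisor $k$ of $n$ with $\log n<k\le n/3$. In both cases,
\begin{equation}\label{E:third}
 |\delta(C)-1/e|\ge|\delta_{\lfloor n/3\rfloor}-1/e|=(n!)^{-1/3+o(1)}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{E:third} is sharp when $n=3k$. Let $G=S_k\times A_3$ act on $\{1,\dots,k\}\times\{1,2,3\}$, and let $C=S_k\times(S_3-A_3)$. Then $\delta(C)=\delta_k$.
\end{remark}

\subsection{Application to monodromy}

We use the setting of \cite[Section~1.2]{PS}. Thus $f\colon X\to Y$ is a generically \'etale morphism of degree $n$ between finite type $\F_q$-schemes of complexity at most $M$, where $Y$ is geometrically integral and $Y(\F_q)\neq\emptyset$. Its geometric monodromy group $G$ is normal in the arithmetic one, and Frobenius determines a coset $C$ of $G$ in the latter. By \cite[Theorem~3]{Entin},
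\[
 \frac{|f(X(\F_q))|}{|Y(\F_q)|}=1-\delta(C)+O_{n,M}(q^{-1/2}).
\]
Write the left side as $1-\delta_n+\epsilon$.

\begin{corollary}
There is a constant $c=c(n,M)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $n\ge7$ and $|\epsilon|<(n-1)/n!-cq^{-1/2}$, then $G=S_n$.
\item If $n$ is sufficiently large, $X$ is geometrically integral, and $|\epsilon|<1/(\lfloor n/3\rfloor+2)!-cq^{-1/2}$, then $G\supseteq A_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{T:main}. In (b), the group $G$ is transitive, so we may use \eqref{E:third} together with \eqref{E:tail} below.
\end{proof}

In \cite[Corollary~1.4]{PS}, the tolerance is $1/n!-cq^{-1/2}$.

\subsection{Structure of the paper}

Section~\ref{S:denominators} sets up the proof of Theorem~\ref{T:main}, and Sections~\ref{S:primitive}--\ref{S:intransitive} treat the possible actions of $G$ in turn. Sections~\ref{S:near} and~\ref{S:transitive} prove Theorems~\ref{T:structure} and~\ref{T:transitive}.

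Permutations act on the left. A right coset is a left coset of a conjugate subgroup, so we always write $C=\sigma G$. For a $G$-invariant set $\Delta$, let $G^\Delta$ be the group induced on $\Delta$. Elements of $C$ can fix a point of $\Delta$ only if it lies in $\Delta\cap\sigma\Delta$. We regard $\Alt(\Delta)$ as a subgroup of $S_n$ fixing all other points. A permutation group of degree $m$ is a \emph{giant} if it contains $A_m$. We write $(x)_s=x(x-1)\cdots(x-s+1)$, and we count $1$ as a prime power. Finally,
\[
 N=n!\,\delta(C).
\]
This is an integer divisible by the index $(S_n:G)$.

\section{Denominators}\label{S:denominators}

\subsection{Counting formulas}

The alternating series for $1/e$ gives
\begin{equation}\label{E:tail}
 \frac{m+1}{(m+2)!}<|\delta_m-1/e|<\frac1{(m+1)!}.
\end{equation}
Let $a_m=(-1)^mD_m=\sum_{i\ge0}(-1)^i(m)_i$, so that $a_0,\dots,a_6$ are $1,0,1,-2,9,-44,265$. Then
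\begin{equation}\label{E:congruence}
 a_{m+1}=1-(m+1)a_m,\qquad a_m\equiv a_i\pmod{m-i}\quad(0\le i<m).
\end{equation}
The congruence is \cite[Lemma~3.2]{PS}.

Let $F(m,j)$ be the number of elements of $S_m$ that fix none of $1,\dots,j$, and let $f(m,j)=F(m,j)/m!$. This decreases with $j$, and
\begin{equation}\label{E:f}
 f(m,m-1)=\delta_m+\frac{\delta_{m-1}}m,\qquad f(m,j)\le\delta_m+\frac{m-j}m.
\end{equation}

\begin{lemma}\label{L:count}
\hfill
\begin{enumerate}[\upshape(a)]
\item If $j\le m-1$, then $f(m,j)\le\bigl(1-\frac1{m+1}\bigr)^j$.
\item Let $\tau\in S_n$, let $|\Delta|=m\ge2$, and let $T\subseteq\Delta\cap\tau\Delta$ have size $j$. The proportion of elements of $\tau\Alt(\Delta)$ fixing no point of $T$ is within $(m+1)/m!$ of $f(m,j)$. It equals $f(m,j)$ if $j\le m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $1\le i\le m-2$. Deleting $m$ from its cycle shows that
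\[
 F(m,i)=mF(m-1,i)+iF(m-2,i-1).
\]
Inserting the point $i$ into a cycle of a permutation of $m-2$ other points shows that $F(m-1,i)\ge(m-2)F(m-2,i-1)$. So $F(m,i)\le(m+1)F(m-1,i)$, and this holds for $i=0$ too. Therefore
\[
 F(m,i+1)=F(m,i)-F(m-1,i)\le\Bigl(1-\frac1{m+1}\Bigr)F(m,i).
\]

(b) A given $i$-subset of $T$ is fixed pointwise with probability $1/(m)_i$ if $i\le m-2$. If $i\ge m-1$, then the probability is $0$ or $2/m!$, while $1/(m)_i=1/m!$. There are at most $m+1$ subsets of the second kind. Now use inclusion-exclusion.
\end{proof}

\subsection{A congruence modulo $n(n-1)$}

From here through Section~\ref{S:intransitive}, suppose that $n$, $G$, and $C$ form a counterexample to Theorem~\ref{T:main}. By \eqref{E:An}, $G$ is not a giant. Define an integer $w$ by
\begin{equation}\label{E:w}
 (-1)^nN=n(n-1)a_{n-2}-w.
\end{equation}
Since $a_n=n(n-1)a_{n-2}-(n-1)$, we have $|w-(n-1)|=|N-D_n|$. This is less than $n-1$ by assumption, and nonzero by \cite[Theorem~1.1]{PS}. So
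\[
 0<w<2(n-1),\qquad w\ne n-1.
\]
Let $h$ be the denominator of $(n-2)!\,\delta(C)=N/(n(n-1))$. Then
\begin{equation}\label{E:h}
 h=\frac{n(n-1)}{\gcd(w,n(n-1))},\qquad h>\frac n2,\qquad h\nmid n.
\end{equation}
Also, by \eqref{E:congruence} and \eqref{E:w},
\begin{equation}\label{E:w=n}
 \text{if $n\mid N$, then $w=n$, $h=n-1$, and $N=nD_{n-1}$.}
\end{equation}

The next lemma bounds $h$ in terms of any one invariant set.

\begin{lemma}\label{L:transfer}
Let $\Delta$ be a $G$-invariant set of size $m\ge2$.
\begin{enumerate}[\upshape(a)]
\item If $|G^\Delta|$ divides $L$, then $h$ divides the denominator of $(m-2)!/L$.
\item If $m\ge5$, $G\supseteq\Alt(\Delta)$, and $|\Delta\cap\sigma\Delta|\le m/2$, then $h$ divides the denominator of $\lceil m/2\rceil!/(m(m-1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), put $L=m!/\lceil m/2\rceil!$. Since $(n-m)!\,(m-2)!$ divides $(n-2)!$, in both parts it suffices to show that $(n-m)!\,L\,\delta(C)\in\Z$. In (a), this holds because $|G|$ divides $(n-m)!\,L$.

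In (b), choose $T$ of size $\lfloor m/2\rfloor$ with $\Delta\cap\sigma\Delta\subseteq T\subseteq\Delta$, and let $\Delta'$ be the complement of $\Delta$. For $g\in G$, whether $\sigma g$ is a derangement depends only on the restriction of $g$ to $T\cup\Delta'$. These restrictions occur equally often. Since $\Alt(\Delta)$ is $(m-2)$-transitive, there are exactly $L\,|G^{\Delta'}|$ of them, and this number divides $(n-m)!\,L$.
\end{proof}

\begin{lemma}\label{L:nofix}
The group $G$ fixes no point.
\end{lemma}

\begin{proof}
Suppose that $G\le S_{n-1}$. Then $n\mid N$, so $\delta(C)=\delta_{n-1}$ by \eqref{E:w=n}. According to \cite[Remark~1.2]{PS}, for $m\ge5$, a subgroup of $S_m$ whose order is a multiple of the denominator of $\delta_m$ is a giant. Thus $G\supseteq A_{n-1}$. If $\sigma$ fixes $n$, then $\delta(C)=0$. Otherwise, Lemma~\ref{L:count}(b) and \eqref{E:f} give
\[
 \delta(C)\ge\delta_{n-1}+\frac{D_{n-2}-n}{(n-1)!}>\delta_{n-1}.
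\]
Both are contradictions.
\end{proof}

Jordan's theorem \cite[Theorem~13.9]{Wielandt} states that a primitive group of degree $m$ containing a $p$-cycle, for a prime $p\le m-3$, is a giant. So every prime $p\le m-3$ divides the index in $S_m$ of any other primitive group.

\begin{lemma}\label{L:primepower}
The integer $h$ is not a prime power.
\end{lemma}

\begin{proof}
Suppose that $h$ is a power of $p$. By \eqref{E:h}, $h\mid n-1$, so $n\mid N$ and \eqref{E:w=n} applies. Thus $n-1$ is a power of $p$, and $p\nmid N$. Hence $G$ contains a Sylow $p$-subgroup of $S_n$, whose orbits have sizes $n-1$ and $1$. By Lemma~\ref{L:nofix}, $G$ is $2$-transitive.

By Jordan's theorem, every prime factor of $n-3$, $n-4$, or $n-5$ divides $N=nD_{n-1}$. Modulo these three numbers, $D_{n-1}$ is $\pm1$, $\pm2$, and $\pm9$, respectively. It follows that $n-3$ is a power of $3$ and $n-4$ is a power of $2$. Since $3\mid n$, it also follows that $n-5$ is a power of $5$. Then $n-4\equiv2\pmod4$, so $n=6$, a contradiction.
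\end{proof}

\subsection{Small orbits}

\begin{lemma}\label{L:small}
Let $m$ be the size of an orbit of $G$. None of the following can occur:
\begin{itemize}
\item $m\le4$;
\item $m=5$ and $h\mid10$;
\item $m=8$, $h\mid28$, and $30\mid N$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that one of them does. We have $m\ge2$ by Lemma~\ref{L:nofix}, and $h\mid m(m-1)$ by Lemma~\ref{L:transfer}(a). By Lemma~\ref{L:primepower}, $(m,h)$ is one of
\[
 (3,6),\ (4,6),\ (4,12),\ (5,10),\ (8,14),\ (8,28).
\]
If $m=8$, then $w$ is even, so $2h\mid n(n-1)$. Now \eqref{E:h} and $0<w<2(n-1)$ leave only the following possibilities.

\medskip
{\bfseries Case 1. $n=w=7$ and $m\in\{3,4\}$.}

Here $\delta(C)=\delta_6=53/144$, so $G=S_3\times S_4$. The number of derangements in $C$ is then the product of an integer at most $6$ and an integer at most $24$. It cannot be $53$.

\medskip
{\bfseries Case 2. $n=m=8$.}

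Here $N=14840-w$ with $0<w<14$, so $30\nmid N$.

\medskip
{\bfseries Case 3. The values of $n$, $m$, and $w$ appear in one column below.}
\[
\begin{array}{c|cccccccc}
 n&9&10&11&13&15&16&21&49\\
 m&3,4&3,4&5&4&5&4,5&4,8&8\\
 w&6,12&15&11&13&21&20,24&35,30&84\\ \hline
 p&7&2&2&5&13&7&19&47
\end{array}
\]
In each column, the prime $p$ divides $\binom nm$, which divides $N$. But $p$ also divides $n-2$ or $n-3$, and \eqref{E:congruence} and \eqref{E:w} give
\[
 (-1)^nN\equiv2-w\pmod{n-2},\qquad(-1)^nN\equiv-w\pmod{n-3}.
\]
In each column, these show that $p\nmid N$.
\end{proof}

\section{Primitive permutation groups}\label{S:primitive}

Let $H\le S_m$ be primitive and not a giant. Besides Jordan's theorem, we use two facts about $H$.
\begin{itemize}
\item If $H$ contains a product of two disjoint $p$-cycles for a prime $p\ge5$, then $m\le2p+2$ \cite[Theorem~13.10]{Wielandt}.
\item Every nonidentity element of $H$ moves at least $2(\sqrt m-1)$ points \cite{LS}.\footnote{This bound relies on the classification of finite simple groups. We apply it only to elements moving at most six points.}
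\end{itemize}

\begin{lemma}\label{L:primitive}
Let $I=(S_m:H)$, and let $b$ be the denominator of $(m-2)!/|H|=I/(m(m-1))$. Then $b$ is a prime power, or $m=5$ and $b\mid10$, or $m=8$, $b\mid28$, and $30\mid I$.
\end{lemma}

\begin{proof}
We have $m\ge5$. For $m\le10$, the list of primitive groups \cite[Appendix~B]{DM} gives the following.
\[
\begin{array}{l|cccccc}
 m&5&6&7&8&9&10\\ \hline
 |H|\text{ divides}&20&120&168&1344&3024&1440\\
 I\text{ is a multiple of}&6&6&30&30&120&2520\\
 b\text{ divides}&10&5&7&28&3&1
\end{array}
\]

Let $m\ge11$, let $p$ be a prime factor of $b$, and let $p^\alpha$ be the largest power of $p$ dividing $m(m-1)$. Then $p^\alpha\nmid I$. So $S_m$ has a Sylow $p$-subgroup $P$ with $(P:P\cap H)\le p^{\alpha-1}$. This subgroup contains $\lfloor m/p\rfloor\ge p^{\alpha-1}$ disjoint $p$-cycles. Among these cycles and the identity, two lie in the same coset of $P\cap H$. Therefore $H$ contains a $p$-cycle or a product of two disjoint $p$-cycles.

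Suppose that $\alpha\ge2$, so that $m\ge p^2$. If $p\ge5$, then $m\le2p+2$, which is impossible. If $p\le3$, then $m\le(p+1)^2$, so $p=3$ and $11\le m\le16$; but then $9\nmid m(m-1)$.

Thus $\alpha=1$ and $P\le H$. Jordan's theorem gives $p\ge m-2$, so $p$ is $m-1$ or $m$. At most one of these is prime, so $b$ is a prime power.
\end{proof}

If $H=G^\Delta$ for an orbit $\Delta$, then $I\mid N$, and $h\mid b$ by Lemma~\ref{L:transfer}(a). Lemmas~\ref{L:primepower} and~\ref{L:small} exclude all three conclusions of Lemma~\ref{L:primitive}. Hence $G$ induces a giant on each orbit on which it is primitive.

\section{Imprimitive permutation groups}\label{S:imprimitive}

Let $M(k,l)=(kl)!/((k!)^l\,l!)$, the index of $S_k\wr S_l$ in $S_{kl}$. Write $\nu_p$ for the $p$-adic valuation.

\begin{lemma}\label{L:wreath}
Let $k,l\ge2$, and let $p$ be a prime such that $k$ is not a power of $p$. Then
\[
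 \nu_p(M(k,l))\ge\nu_p\bigl(l(kl-1)\bigr).
\]
\end{lemma}

\begin{proof}
We start with the digit computation from \cite[Lemma~3.1]{PS}. Let $s_p$ be the sum of the digits in base $p$. Legendre's formula and the inequality $s_p(kl)\le s_p(k)s_p(l)$ give
\[
 (p-1)\,\nu_p(M(k,l))=l\,s_p(k)-s_p(kl)-l+s_p(l)\ge(s_p(k)-1)(l-s_p(l)).
\]
Since $s_p(k)\ge2$, we obtain $\nu_p(M(k,l))\ge\nu_p(l!)$, and this holds also for $l=1$. This proves the lemma if $p\nmid kl-1$.

Suppose that $p\mid kl-1$, so that $p\nmid l$. We have
\[
 M(k,l)=M(k,l-1)\binom{kl-1}{k-1}.
\]
The first factor has valuation at least $\nu_p(l-1)$. The second is divisible by $(kl-1)/g$, where $g=\gcd(kl-1,k-1)$. Since $g\mid l-1$, the product has valuation at least $\nu_p(kl-1)$.
\end{proof}

Suppose that $G$ permutes a family of $l\ge2$ disjoint sets of size $k\ge2$, which need not cover $\{1,\dots,n\}$. By Lemma~\ref{L:transfer}(a), $h$ divides the denominator of $M(k,l)/(kl(kl-1))$. So $\nu_p(h)\le\nu_p(k)$ whenever $k$ is not a power of $p$. If $k$ is a prime power, then so is $h$, contrary to Lemma~\ref{L:primepower}. Otherwise $h\mid k$, so $h\le n/2$, contrary to \eqref{E:h}.

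There is therefore no such family. Hence $G$ is primitive on every orbit and, by Lemma~\ref{L:nofix}, no two orbits have the same size.

\section{Intransitive permutation groups}\label{S:intransitive}

We now know that the orbits of $G$ have distinct sizes, all at least $5$, and that $G$ induces a giant on each. As $G$ itself is not a giant, there are at least two orbits. The last term of the derived series of $G$ is a subdirect product of the simple groups $\Alt(\Delta)$, where $\Delta$ runs over the orbits. These groups are pairwise nonisomorphic, so $G$ contains their full product.

\begin{lemma}\label{L:half}
Every orbit $\Delta$ satisfies $|\Delta\cap\sigma\Delta|>|\Delta|/2$.
\end{lemma}

\begin{proof}
Suppose not, and let $m=|\Delta|$. By Lemma~\ref{L:transfer}(b), $h$ divides the denominator $b$ of $\lceil m/2\rceil!/(m(m-1))$. For $m=5,\dots,10$, the values of $b$ are $10,5,7,7,3,3$.

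Let $m\ge11$, and let $p^\alpha$ be a prime power dividing $m$ or $m-1$, with $p<m-1$. We claim that $\alpha p\le\lceil m/2\rceil$. This is clear if $\alpha\le1$. If $p^\alpha\in\{4,8,9\}$, then $\alpha p\le6$. In all other cases, $\alpha p\le p^\alpha/2$. The claim shows that $p^\alpha$ divides $\lceil m/2\rceil!$. So the only possible prime factors of $b$ are $m-1$ and $m$, and $b$ is a prime power.

For every $m$, this contradicts Lemma~\ref{L:primepower} or Lemma~\ref{L:small}.
\end{proof}

Take two orbits $\Delta_1,\Delta_2$, of sizes $m_1,m_2$. Choose $T_i\subseteq\Delta_i\cap\sigma\Delta_i$ of size $j_i=\lfloor m_i/2\rfloor+1$, so that $(m_i+1)/2\le j_i\le m_i-2$. On each coset of $\Alt(\Delta_1)\times\Alt(\Delta_2)$ in $C$, the restrictions to $T_1$ and $T_2$ are independent. Since $(1-1/x)^x$ is increasing, Lemma~\ref{L:count} gives
\[
 \delta(C)\le f(m_1,j_1)f(m_2,j_2)
 \le\prod_{i=1}^2\Bigl(1-\frac1{m_i+1}\Bigr)^{(m_i+1)/2}
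 \le\Bigl(1-\frac1n\Bigr)^n.
\]
Thus $\delta(C)\le e^{-1-1/(2n)}<1/e-1/(6n)$. On the other hand, the failure of \eqref{E:main}, with \eqref{E:tail}, gives $\delta(C)>1/e-1/(n-1)!$. These bounds are incompatible for $n\ge7$. Theorem~\ref{T:main} is proved.

\section{Proportions close to $1/e$}\label{S:near}

In this section and the next, we use two results that also appear in \cite[Section~2]{PS}. First, a primitive group of degree $m$ that is not a giant has order less than $4^m$ \cite{PrSa}. Second, $e$ has irrationality exponent $2$ (see \cite{Okano}), so there is an absolute constant $\kappa>0$ such that every coset $C$ of $G$ satisfies
\begin{equation}\label{E:irrational}
 |\delta(C)-1/e|\ge\kappa\,|G|^{-3}.
\end{equation}

To prove Theorem~\ref{T:structure}, we replace the modulus $n(n-1)$ by $(n)_s$, with $s$ a small power of $n$. We show that an integer near $D_n$ has a small common factor with $(n)_s$, whereas a binomial coefficient has a large one. Implied constants are absolute.

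\subsection{Integers near $D_n$}

The next proof adapts the method of Siegel and Shidlovskii, with the recurrence \eqref{E:congruence} in the role of the differential equation.

\begin{lemma}\label{L:upper}
There is an absolute constant $B>0$ such that, for all sufficiently large $s$, all $n\ge s$, and all integers $u$ with $|u|\le e^s$,
\[
 \gcd(a_n-u,(n)_s)\le s^{Bs}n^{s/8}.
\]
\end{lemma}

\begin{proof}
{\bfseries Step 1. An auxiliary polynomial.}

Let $K=\lceil0.1001s\rceil$. We seek $P\in\Z[X,Y]$ with $\deg_XP<K$ and $\deg_YP\le9$ such that $P(i,a_i)=0$ for $0\le i<s$. These are $s$ linear equations in $10K\ge1.001s$ unknowns, with coefficients bounded by $s^K(s!)^9$. Siegel's lemma gives a nonzero solution with coefficients bounded by $s^{O(s)}$.

Let $\phi(X,Y)=(X+1,\,1-(X+1)Y)$, so that $\phi(i,a_i)=(i+1,a_{i+1})$. Put $P_t=P\circ\phi^t$ and $\rho=1+\deg_YP\le10$. Then $\deg_YP_t=\rho-1$, $\deg_XP_t<K+9t$, and $P_t(i,a_i)=0$ for $0\le i<s-t$.

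\medskip
{\bfseries Step 2. $P_0,\dots,P_{\rho-1}$ are linearly independent over $\Q(X)$.}

Let $U$ be the $\Q(X)$-span of all the $P_t$. It is stable under composition with $\phi$. Suppose that $U$ has an element of degree $d\ge1$ in $Y$, and normalize it as $Q=Y^d-d\,y(X)Y^{d-1}+\cdots$. Then $U$ also contains
\[
 (-X-1)^{-d}\,Q\circ\phi=Y^d-d\,\frac{1-y(X+1)}{X+1}\,Y^{d-1}+\cdots.
\]
The difference of these two elements has degree exactly $d-1$ unless
\[
 y(X+1)+(X+1)y(X)=1.
\]
No rational function satisfies this equation. If $y$ is a polynomial, then the left side is zero or nonconstant. If $\alpha$ is a pole of $y$ of least real part, then the left side has a pole at $\alpha-1$.

So $U$ has elements of every degree less than $\rho$, and $\dim U=\rho$. If $P_t$ lies in the span of $P_0,\dots,P_{t-1}$, then that span is stable under composition with $\phi$ and equals $U$. This forces $t\ge\rho$.

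\medskip
{\bfseries Step 3. $P_t(n,u)\ne0$ for some $t\le0.002s$.}

Let $R(X)$ be the determinant of the coefficients of $1,Y,\dots,Y^{\rho-1}$ in $P_0,\dots,P_{\rho-1}$. By Step~2, it is a nonzero polynomial, of degree at most $1.001s+O(1)$. It vanishes at the first coordinate of every common zero of $P_0,\dots,P_{\rho-1}$, and so at $0,1,\dots,s-10$. If $P_t(n,u)=0$ for all $t\le0.002s$, then $\phi^t(n,u)$ is such a common zero for $0\le t\le0.002s-9$, so $R(n+t)=0$ for these $t$. Then $R$ has at least $1.002s-O(1)$ distinct roots, which is impossible for large $s$.

\medskip
{\bfseries Step 4. Size and divisibility.}

Take $t$ as in Step~3. We have $\phi^t(n,u)=(n+t,u')$ with $|u'|\le(2n)^t(|u|+1)$, so
\[
 0<|P_t(n,u)|\le s^{O(s)}n^{K+9t}.
\]
Let $T(X)=\sum_{i<s}(-1)^i(X)_i$. Then $T(i)=a_i$ for $0\le i<s$, so $P_t(X,T(X))$ is divisible in $\Z[X]$ by the monic polynomial $(X)_{s-t}$. Let $g=\gcd(a_n-u,(n)_s)$. Since $u\equiv a_n\equiv T(n)\pmod g$, the integer $\gcd(g,(n)_{s-t})$ divides $P_t(n,u)$. Therefore
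\[
 g\le n^t\gcd(g,(n)_{s-t})\le s^{O(s)}n^{K+10t}.
\]
Finally, $K+10t\le0.1201s+1\le s/8$.
\end{proof}

\subsection{Binomial coefficients}

The proof of the next lemma extends an argument of Bergman \cite[Section~2]{Bergman}, which corresponds to $r=1$. We recall that the exponent $s/4$ has also been obtained, from discriminants of Jacobi polynomials, in informal work on Problem~699 of the online list of Erd\H{o}s problems. We claim no novelty for the lemma.

\begin{lemma}\label{L:lower}
If $s=2r\ge2$ and $r\le m\le n-r$, then $\gcd\bigl(\binom nm,(n)_s\bigr)\ge s^{-2s}n^{s/4}$.
\end{lemma}

\begin{proof}
Let $g$ be this gcd. For $0\le i\le s$, the number $\mu_i=(n)_s(m)_i/(n)_i$ is an integer, and $\binom nm\mu_i=(n)_s\binom{n-i}{m-i}$. So $(n)_s/g$ divides $\mu_i$.

Write $x^{(i)}$ for the rising factorial. The Hankel determinant of the moments of the beta distribution is
\[
 \det\left(\frac{\alpha^{(i+j)}}{(\alpha+\beta)^{(i+j)}}\right)_{0\le i,j\le r}
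 =\prod_{i=0}^r\frac{i!\,\alpha^{(i)}\beta^{(i)}}{(\alpha+\beta)^{(r+i)}}.
\]
This is Selberg's integral \cite[Theorem~8.1.1]{AAR} with third parameter $1$. It is an identity of rational functions, so we may put $\alpha=-m$ and $\beta=m-n$. We get
\[
 |\det(\mu_{i+j})|=\prod_{i=0}^r i!\,(m)_i\,(n-m)_i\,(n-r-i)_{r-i}.
\]
This integer is nonzero, is at most $(r!\,n^{3r/2})^{r+1}$, and is divisible by $((n)_s/g)^{r+1}$. Hence $(n)_s/g\le r!\,n^{3s/4}$. Now use $(n)_s\ge(n/s)^s$.
\end{proof}

\subsection{The structure of the coset}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
Fix $\gamma>0$ with $\gamma(B+2)<1/8$. Put $r=\lfloor n^\gamma\rfloor$ and $s=2r$. The integer $u=a_n-(-1)^nN$ satisfies $|u|\le\exp(n^\gamma)+1\le e^s$. For large $n$, Lemma~\ref{L:upper} gives
\begin{equation}\label{E:smallgcd}
 \gcd(N,(n)_s)<s^{-2s}n^{s/4-1}.
\end{equation}

If a subgroup of index $I$ in $G$ preserves a set of size $v$, then $\binom nv\mid IN$, so
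\begin{equation}\label{E:index}
 \gcd\Bigl(\tbinom nv,(n)_s\Bigr)\le I\gcd(N,(n)_s).
\end{equation}
By Lemma~\ref{L:lower} and \eqref{E:smallgcd}, we cannot have both $I\le n$ and $r\le v\le n-r$. In particular, no union of orbits has size in $[r,n-r]$. So $G$ has an orbit $\Delta$ of size $m>n-r$.

Suppose that $G^\Delta$ is imprimitive, with blocks of size $k$, where $2\le k\le n/2$. The stabilizer of a block has index at most $n$, so $k<r$. A union of $\lfloor s/k\rfloor$ blocks has size $v\in(r,s]$, and its stabilizer has index at most $n^{v/k}\le n^{v/2}$. Since $\binom nv$ divides $(n)_s$, inequality \eqref{E:index} gives
\[
 \gcd(N,(n)_s)\ge(n/s)^vn^{-v/2}\ge s^{-s}n^{s/4},
\]
contrary to \eqref{E:smallgcd}. So $G^\Delta$ is primitive. It is a giant, since otherwise $|G|\le4^nr!\le5^n$, which contradicts \eqref{E:irrational}. The elements of $G$ fixing every point outside $\Delta$ form a normal subgroup of $G^\Delta$ of index at most $r!<m!/2$. Hence $G\supseteq\Alt(\Delta)$.

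Let $j=|\Delta\cap\sigma\Delta|$, so that $m-j<r$. Let $\theta$ be the proportion of elements of $C$ fixing no point outside $\Delta$. Applying Lemma~\ref{L:count}(b) to each coset of $\Alt(\Delta)$ in $C$ gives
\[
 \delta(C)=\theta f(m,j)+O(m/m!).
\]
If some element of $C$ fixes a point $x\notin\Delta$, then a proportion $1/|Gx|>1/r$ of the elements of $C$ do. By \eqref{E:f}, we then have $\delta(C)\le(1-1/r)/e+O(r/n)$. This contradicts the hypothesis, because $r^2=o(n)$. So $\theta=1$. If $j<m$, then \eqref{E:f} gives $\delta(C)\ge1/e+1/(3m)$, again a contradiction. So $\sigma\Delta=\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:equality}]
Apply Theorem~\ref{T:structure}. If $m=n$, then $G$ is a giant. We cannot have $m=n-1$, since $\sigma$ would fix the remaining point. If $m\le n-2$, then \eqref{E:An} and \eqref{E:tail} exclude every case except the one in which $m=n-2$ and $G^\Delta=S_{n-2}$. In that case $C$ consists of all permutations interchanging the two points outside $\Delta$, and $\delta(C)=\delta_{n-2}$.
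\end{proof}

\section{Transitive permutation groups}\label{S:transitive}

We prove Theorem~\ref{T:transitive}. Either alternative in the theorem implies \eqref{E:third}, by \eqref{E:An}, \eqref{E:tail}, and Stirling's formula. So put $\lambda=\log n$ and suppose that
\begin{equation}\label{E:close}
 |\delta(C)-1/e|<\lambda^{-10n}.
\end{equation}
We must establish the second alternative. Let $A=\langle G,\sigma\rangle$.

\subsection{Finding a large alternating group}

Choose a maximal chain $\Pi_0,\dots,\Pi_t$ of $A$-invariant partitions, running from the partition into points to the partition with one block. Let $d_i$ be the size of a block of $\Pi_i$, and let $k_i=d_i/d_{i-1}\ge2$. The stabilizer in $A$ of a block of $\Pi_i$ induces a primitive group $H_i$ on the $k_i$ blocks of $\Pi_{i-1}$ inside it. If $K_i$ is the kernel of the action of $A$ on $\Pi_i$, then $K_i/K_{i-1}$ embeds in $H_i^{\,n/d_i}$.

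\begin{lemma}
For some $i$, the group $H_i$ is a giant, $k_i>\lambda$, $d_{i-1}\le\lambda/2$, and $K_i\ne K_{i-1}$.
\end{lemma}

\begin{proof}
We always have $|K_i/K_{i-1}|\le n^{n/d_{i-1}}$. If $H_i$ is not a giant, or if $k_i\le\lambda$, then $|H_i|\le\lambda^{k_i}$, so $|K_i/K_{i-1}|\le\lambda^{n/d_{i-1}}$. The sum of all the numbers $1/d_{i-1}$ is at most $2$, and the sum of those with $d_{i-1}>\lambda/2$ is at most $4/\lambda$. If the lemma were false, we would have
\[
 |G|\le|A|\le\lambda^{2n}n^{4n/\lambda}=\lambda^{2n}e^{4n}\le\lambda^{3n}.
\]
Then \eqref{E:irrational} would contradict \eqref{E:close}.
\end{proof}

Fix such an $i$, and put $k=k_i$ and $d=d_{i-1}$. Call the members of $\Pi_i$ \emph{blocks} and the members of $\Pi_{i-1}$ \emph{cells}. There are $l=n/(kd)$ blocks, each made up of $k$ cells. As $k>\lambda$ and $d<k/2$, the ratio $(k-1)!/d!$ exceeds any fixed power of $n$ when $n$ is large. By \eqref{E:An} and \eqref{E:tail}, every member of $V_k$ is greater than
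\[
 x=\frac1e-\frac1{(k-1)!}.
\]

Let $S$ be the last term of the derived series of $K_i$. It is normal in $A$, and it lies in $G$ because $A/G$ is cyclic. Since $A$ is transitive and $K_i\neq K_{i-1}$, the group $K_i$ induces a nontrivial normal subgroup of $H_i$ on the cells of every block. So $S$ induces $A_k$ on the cells of every block.

\subsection{Fixed blocks}

For $\tau\in C$, let $\chi(\tau)$ be the number of blocks that $\tau$ preserves. It is constant on $\tau S$.

\begin{lemma}\label{L:blocks}
The proportion of elements of $\tau S$ that preserve no cell is at least $x^{\chi(\tau)}$.
\end{lemma}

\begin{proof}
Call two blocks \emph{linked} if the actions of $S$ on their cells have the same kernel. Since $k\ge7$, there is a unique $S$-equivariant bijection $\psi$ between the cells of two linked blocks. If an element of $A$ preserves both blocks, then it conjugates $\psi$ to an $S$-equivariant bijection, so it commutes with $\psi$. It therefore preserves a cell in one of the blocks if and only if it preserves a cell in the other.

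So it is enough to consider one block from each linkage class among the blocks preserved by $\tau$. As $A_k$ is nonabelian and simple, $S$ maps onto the direct product of the copies of $A_k$ attached to these blocks. The required proportion is thus a product of at most $\chi(\tau)$ members of $V_k$.
\end{proof}

Since $G$ is transitive on the blocks, $\chi$ has mean $1$ on $C$. We use this in the spirit of the moment argument of Cameron and Cohen \cite{CC}. The quantity $x^j-1+(1-x)j$ vanishes for $j=0,1$ and is at least $(1-x)^2$ for $j\ge2$. If some element of $C$ preserves two blocks, then a proportion at least $1/n^2$ of the elements of $C$ preserve those two blocks. In that case, Lemma~\ref{L:blocks} gives
\[
 \delta(C)\ge\frac1{|C|}\sum_{\tau\in C}x^{\chi(\tau)}\ge x+\frac{(1-x)^2}{n^2}\ge\frac1e+\frac1{3n^2},
\]
contrary to \eqref{E:close}. So $\chi\le1$, and hence $\chi$ is identically $1$.

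Thus $C$ is the disjoint union of the sets $C_B=\{\tau\in C:\tau B=B\}$, as $B$ runs over the blocks. These sets are conjugate under $G$. Each is a coset of the stabilizer $G_B\supseteq S$, so it induces a coset of $A_k$ or $S_k$ on the cells of $B$. Consequently, the proportion $\delta'$ of elements of $C$ preserving no cell lies in $V_k$.

\subsection{Fixed cells}

\begin{lemma}\label{L:cells}
An element of $C$ that preserves a cell fixes a point of that cell.
\end{lemma}

\begin{proof}
Suppose that $\tau\in C$ preserves a cell $\Gamma$ and fixes none of its points. Let $B$ be the block containing $\Gamma$. Let $H$ be the pointwise stabilizer of $\Gamma$ in $G$, so that $(G:H)\le n\,d!$. The setwise stabilizer of $\Gamma$ in $S$ induces $A_{k-1}$ on the other cells of $B$. Its normal subgroup $S\cap H$ has index at most $d!<(k-1)!/2$, so $S\cap H$ also induces $A_{k-1}$.

Hence at least one third of the elements of $\tau H$ preserve no cell of $B$ other than $\Gamma$. They preserve no cell outside $B$ either, because $\chi=1$. These elements are derangements that are not counted in $\delta'$. Therefore
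\[
 \delta(C)\ge x+\frac1{3n\,d!}\ge\frac1e+\frac1{4n\,d!}.
\]
Since $d!\le\lambda^\lambda$, this contradicts \eqref{E:close}.
\end{proof}

By Lemma~\ref{L:cells}, $\delta(C)=\delta'\in V_k$. It remains to show that $n/k=ld$ is at least $3$ and that $C\ne G$.

If $ld=1$, then $G\supseteq S=A_n$, which is excluded. We have $l\ne2$, since a permutation of two blocks cannot preserve exactly one. The elements of $C$ preserving a given cell form a coset of a group that is transitive on that cell. If $d=2$, then one of them interchanges the two points of the cell, contrary to Lemma~\ref{L:cells}. So $ld\ge3$.

Finally, suppose that $C=G$. Then $l=\chi(1)=1$. A transitive group of degree greater than $1$ contains a derangement, so Lemma~\ref{L:cells} forces $d=1$. This contradicts $ld\ge3$, and Theorem~\ref{T:transitive} follows.

\end{document}
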